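# Short-scale correlations in a Bose–Einstein condensate form dynamically and persist for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ bosons in the Gross–Pitaevskii regime, started from a product state. Erdős, Michelangeli and Schlein proved that the zero-energy scattering profile forms in the wave function for $N^{-2}\ll t\ll N^{-19/10}$, and they expected it to persist. We prove that it persists for all $t\gg N^{-2}$, uniformly in time, and we identify the limiting pair density. We also prove convergence in a mixed-derivative norm, with a power rate that is uniform in time. For their original functional we extend the time range to $t\ll N^{-1}$ and show that this threshold is sharp.

## 1. Introduction and results

We use the hypotheses of [EMS]. The potential $V\in C_c^\infty(\mathbb R^3)$ is radial, nonnegative and not identically zero. It need not be small. The orbital satisfies $\|\varphi\|_2=1$ and $\langle x\rangle^\alpha\nabla^m\varphi\in L^\infty$ for $m\le4$ and some $\alpha>3$. Put
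$$H_N=\sum_i-\Delta_i+\sum_{i<j}N^2V(N(x_i-x_j)),\qquad \Psi_{N,t}=e^{-itH_N}\varphi^{\otimes N}.$$
Let $f=1-\omega$ solve $(-2\Delta+V)f=0$ with $f\to1$ at infinity, and let $8\pi a=\int Vf$. Let $\varphi_t$ solve the Gross–Pitaevskii equation
$$i\partial_t\varphi_t=-\Delta\varphi_t+8\pi a|\varphi_t|^2\varphi_t,\qquad\varphi_0=\varphi .$$
Its conserved energy is $\mathcal E=\|\nabla\varphi\|_2^2+4\pi a\|\varphi\|_4^4$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a window of size $\ell=L/N$, with $L\ge1$, and a reference function $\Xi$, set
$$\widetilde\Psi_{N,t}=\frac{\Psi_{N,t}}{f(N(x_1-x_2))},\qquad
\mathcal F_N(t;\Xi)=\int\chi\Big(\frac{|x_1-x_2|}{\ell}\Big)\big|\widetilde\Psi_{N,t}-\Xi\big|^2 .$$
The functional of [EMS] is $\mathcal F_N(t)=\mathcal F_N(t;\varphi^{\otimes N})$.

### Previous results

Erdős, Michelangeli and Schlein [EMS, Theorem 1.1] proved, for $\ell\ll N^{-1/2}$ and $t\ll N^{-1}$,
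$$\frac{\mathcal F_N(t)}{\mathcal F_N(0)}\le C\Big(\frac{(\log N)^{4/5}}{N^{1/5}}\frac{(N^2t)^2}{L}+\frac{L^4(\log N^2t)^6}{N^2t}\Big).\tag{1.1}$$
This shows that correlations are present when $L^4\ll N^2t\ll N^{1/10}L^{1/2}$. Their Remarks 4 and 5 leave open persistence up to times of order one, and decay in a mixed-derivative norm. To my knowledge, (1.1) is still the best result on this problem.

Convergence of the reduced densities to the Gross–Pitaevskii solution was proved by Erdős, Schlein and Yau [ESY1, ESY2]. Rates were obtained in [P, BOS], and the optimal rate in [BS]. For data with built-in correlations, [COS] gives a norm approximation and [CZW] describes the microscopic excitation energy. These results do not determine the evolved product state inside the window, which has probability only of order $L^3N^{-3}$.

### New results

Below, $\beta>0$ is a small absolute constant, $N$ is large, and $C$ depends only on $V,\varphi,\chi$.

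Theorem 3(c) shows that neither $\varphi^{\otimes N}$ nor $\varphi_t^{\otimes N}$ can serve as the reference at times of order $1/N$. We therefore use $\Pi_t\Psi_{N,t}$, where $\Pi_t$ projects particles 1 and 2 onto $\varphi_t\otimes\varphi_t$. This function has the form $\varphi_t(x_1)\varphi_t(x_2)\Phi(x_3,\dots,x_N)$ and equals $\varphi^{\otimes N}$ at $t=0$. Put
$$\mathcal G_N(t)=\mathcal F_N(t;\Pi_t\Psi_{N,t}).$$

**Theorem 1 (persistence).**

(a) For every $T<\infty$, $1\le L\le N^\beta$ and $\ell^2\le t\le T$,
$$\mathcal G_N(t)\le C_T\,\mathcal F_N(0)\Big(\frac{\ell^2}{t}+N^{-\beta}\Big).$$

(b) Fix $L$ and let $N^2t_N\to\infty$. Then $\sup_{t\ge t_N}\mathcal G_N(t)/\mathcal F_N(0)\to0$. Moreover, the two-particle probability density $\varrho_{N,t}$ of $\Psi_{N,t}$ satisfies
$$\sup_{t\ge t_N}\int_{|x|\le L}\int_{\mathbb R^3}\Big|\varrho_{N,t}\Big(\eta+\frac x{2N},\eta-\frac x{2N}\Big)-f(x)^2|\varphi_t(\eta)|^4\Big|\,d\eta\,dx\to0 .$$

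**Theorem 2 (strong norm).** For all $t\ge0$ and $1\le L\le N^\beta$,
$$\int\chi\Big(\frac{|x_1-x_2|}{\ell}\Big)\Big(|\nabla_1\nabla_2\widetilde\Psi_{N,t}|^2+N^2|\nabla_1\widetilde\Psi_{N,t}|^2\Big)\le CN\Big(\frac{L^5}{(1+N^2t)^3}+N^{-\beta}\Big).$$

At $t=0$ the left side is of order $N$, provided the window contains the interaction range.

**Theorem 3 (the original functional).**

(a) For $1\le L\le N^2t\le N^{1/3}$,
$$\mathcal F_N(t)\le C\mathcal F_N(0)\,L^2\Big(\frac1{N^2t}+\frac{(N^2t)^3}{N}\Big).$$

(b) For $1\le L\le N^\beta$ and $t\ge\ell^2$,
$$\mathcal F_N(t)\le C\mathcal F_N(0)\Big(\frac{\ell^2}{t}+L^2Nt+N^{-\beta}\Big).$$

(c) Fix $L$ and a sufficiently small $\tau>0$, and let $t=\tau/N$. Then $\liminf_N\mathcal F_N(t;\Xi)/\mathcal F_N(0)>0$, both for $\Xi=\varphi^{\otimes N}$ and for $\Xi=\varphi_t^{\otimes N}$.

Part (a) improves both terms of (1.1) throughout the range $L^4\ll N^2t\ll N^{1/10}L^{1/2}$. I have not optimized $\beta$. In particular, Theorem 2 gives a power saving, but not the $O(1)$ bound suggested in [EMS, Remark 5].

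### Method

We split the state by energy, an idea from [ESY1]. The low-energy part is correlated because of a second-moment inequality, which we extend from small to arbitrary $V$ (Lemma 5(a)).

The high-energy part has small norm, but initially its contribution to the window is of leading order. It consists of one fast pair and $N-2$ other particles. The main step, Proposition 9, shows that this pair escapes, with an error that is uniform in time. As in [EMS], we compare with a dynamics in which two particles are decoupled. The direct Duhamel error is of order one, and we remove it with a three-body corrector. For the other particles we use only conserved moments of the energy.

## 2. Microscopic units and quoted facts

From now on we multiply lengths by $N$ and put $s=N^2t$. Thus
$$H=K+W,\quad K=\sum_i-\Delta_i,\quad W=\sum_{i<j}V_{ij},\quad \psi_s=e^{-isH}\phi^{\otimes N},\quad\phi(x)=N^{-3/2}\varphi(x/N).$$
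Here $u_{ij}=u(x_i-x_j)$ for any function $u$. Let $\mathbf 1_{ij}$ be the indicator of $|x_i-x_j|\le2L$, and let $\mathcal N=\sum_{i<j}\mathbf 1_{ij}$. Taking $L$ fixed and large, bounds involving $\mathbf 1_{ij}$ also apply to $V_{ij}$.

For an index set $I$, $\nabla_I$ is the tensor $\prod_{i\in I}\nabla_i$. We use the coordinates $x=x_1-x_2$ and $\eta=(x_1+x_2)/2$. For a function $Z$ on $\mathbb R^{3N}$, $Z(x)$ denotes its slice in $L^2(d\eta\,dx_3\cdots dx_N)$.

We recall the standard facts (see [EMS, Appendix C])
$$c\le f\le1,\qquad\omega=(-2\Delta)^{-1}(Vf)\asymp\langle x\rangle^{-1},\qquad|\nabla^j\omega|\lesssim\langle x\rangle^{-1-j}.$$
They give $\mathcal F_N(0)\asymp LN^{-3}$ for $1\le L\le N^{1/3}$.

Let $h=-2\Delta+V$ and $v_s=e^{-ish}V$. Since $V\ge0$, the operator $h$ has no eigenvalue and no zero resonance. The dispersive estimate [JSS], together with Sobolev embedding for small $s$, gives
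$$\|e^{-ish}\|_{L^1\to L^\infty}\lesssim|s|^{-3/2},\qquad\|v_s\|_\infty\lesssim\langle s\rangle^{-3/2}.\tag{2.1}$$
Repeatedly commuting $x$ with the flow gives the usual weighted bounds
$$\|\langle x\rangle^ne^{-ish}g\|_{H^j}\le C_{n,j}\langle s\rangle^n\|\langle x\rangle^ng\|_{H^{j+n}}.\tag{2.2}$$

The only many-body theorem we quote is [BS, Theorem 1.2], stated here in macroscopic units. Suppose that normalized symmetric data $\Theta_N$, with one-particle density matrix $\gamma_N$, satisfy
$$d_N:=\operatorname{tr}\big|\gamma_N-|\varphi\rangle\langle\varphi|\big|+\big|N^{-1}\langle\Theta_N,H_N\Theta_N\rangle-\mathcal E\big|\to0,$$
with $\varphi\in H^4$. Then the evolved density matrix satisfies
$$1-\langle\varphi_t,\gamma_{N,t}\varphi_t\rangle\le C_T(d_N+N^{-1})\qquad(0\le t\le T).\tag{2.3}$$

## 3. Static estimates

The constants in this section do not depend on the number of particles.

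**Lemma 4.** If $Z$ is $H^2$ in $(x_1,x_2)$ and $L^2$ in the other variables, then
$$\|Z(x)-Z(x')\|\lesssim|x-x'|^{1/2}\|\nabla_1\nabla_2Z\|,\tag{3.1}$$
$$\|Z(x)\|\lesssim\|Z\|^{1/4}\|\nabla_1\nabla_2Z\|^{3/4},\tag{3.2}$$
$$\|Z(x)\|\lesssim\|V_{12}^{1/2}Z\|+\langle x\rangle^{1/2}\|\nabla_1\nabla_2Z\|.\tag{3.3}$$

*Proof.* Freeze $x_3,\dots,x_N$ and Fourier transform in $\eta$, with dual variable $2k$. Then $Z$ becomes a function $g(x)$, and the two momenta become $k\pm p$, where $p=-i\nabla_x$. The quantity $\|\nabla_1\nabla_2Z\|^2$ is the integral over these fibers of
$$Q_0(g)=\big\||p-k||p+k|g\big\|^2=\|(p^2-k^2)g\|^2+4\|(k\times p)g\|^2 .$$
Use Cauchy–Schwarz and $|p-k|^2+|p+k|^2\ge2p^2$ to get
$$|g(x)-g(x')|^2\lesssim Q_0(g)\sum_\pm\int\frac{\min(|p|^{-2},|x-x'|^2)}{|p\pm k|^2}\,dp .$$
By rearrangement the integral is largest at $k=0$, where it is $O(|x-x'|)$. This proves (3.1). Averaging over $x'$ in a ball around $x$ and optimizing the radius gives (3.2). Averaging against $V(x')$ gives (3.3). ∎

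**Lemma 5.** For every $Z\in H^2(\mathbb R^{3N})$, symmetric or not:

(a) $\sum_{i\ne j}\|\nabla_i\nabla_j(Z/f_{ij})\|^2\lesssim\|HZ\|^2$.

(b) $\|KZ\|^2+\|WZ\|^2+\||\nabla W|Z\|^2\lesssim\langle Z,HZ\rangle+\|HZ\|^2$.

(c) $\langle Z,\mathcal NZ\rangle\lesssim L^3\langle Z,HZ\rangle+L^4\|HZ\|^2$.

Part (a) was proved for small $V$ in [ESY1]. For large $V$, [ESY2] used a substitute involving wave operators. We start from the expansion of $H^2$ used in those papers.

*Proof.* Write $H=\sum_iT_i$ with $T_i=-\Delta_i+\frac12\sum_{j\ne i}V_{ij}$. Then
$$\|HZ\|^2\ge\sum_{i\ne j}\operatorname{Re}\langle T_iZ,T_jZ\rangle .$$
For $i=1,2$, write $T_i=B_i+U_i$ with $B_i=-\Delta_i+\frac12V_{12}$. Each of $U_1B_2$, $U_2B_1$, $U_1U_2$ is a product of commuting nonnegative operators. On the fibers of Lemma 4, $B_{1,2}=k^2+h/2\pm2k\cdot p$. Hence $\operatorname{Re}\langle B_1Z,B_2Z\rangle$ is the integral of
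$$Q(g)=\|(h/2-k^2)g\|^2+4\|(k\times p)g\|^2+2k^2\|V^{1/2}g\|^2 .$$
All terms in the expansion are therefore nonnegative. In particular, writing $e,e'$ for pairs of particles,
$$\sum_{i,j,l\text{ distinct}}\|V_{ij}^{1/2}\nabla_lZ\|^2+\sum_{e\ne e'}\langle Z,V_eV_{e'}Z\rangle\lesssim\|HZ\|^2 .$$

This bounds $\|WZ\|$, and hence $\|KZ\|$, as claimed in (b). Since $V$ is smooth and nonnegative, $|\nabla V|^2\lesssim V$. Thus, for a fixed large $L$,
$$|\nabla W|^2\lesssim W+\sum_{i,j,l\text{ distinct}}V_{ij}\mathbf 1_{il}.$$
Hardy's inequality in $x_l$ completes (b). Part (c) follows from (a) and (3.3), applied to $Z/f_{ij}$.

For (a) it remains to show that $Q_0(g/f)\lesssim Q(g)=:q^2$, uniformly in $k\ne0$. Hardy's inequality, applied to $e^{\mp ik\cdot x}(p\pm k)u$, gives
$$\||x|^{-1}\nabla u\|+|k|\,\||x|^{-1}u\|\lesssim Q_0(u)^{1/2}.\tag{3.4}$$

Put $w=(p^2+k^2)^{-1}Vg/2$. Then
$$\|\nabla w\|+|k|\|w\|\lesssim\||p|^{-1}Vg\|\lesssim\|V^{1/2}g\|\lesssim q/|k| .$$
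Since $(p^2-k^2)(g+w)=(h/2-k^2)g-2k^2w$, it follows that $Q_0(g+w)\lesssim q^2$.

Let $B\supset\operatorname{supp}V$ be the ball of radius $R$ centered at $0$. We claim that
$$|k|\|g\|_{L^2(B)}+\|\nabla(g/f)\|_{L^2(B)}\le C_Rq.\tag{3.5}$$
The first term is bounded by (3.4) for $g+w$ and Hardy's inequality for $w$. If $|k|\ge1$, the same estimates bound the second term.

Suppose $|k|\le1$, and put $w_0=(-\Delta)^{-1}Vg/2$. The kernel $(1-e^{-|k||x|})/|x|$ has gradient bounded by $k^2$. Hence $\|\nabla(w_0-w)\|_\infty\lesssim k^2\|Vg\|_1\lesssim q$. Let $c$ be the mean of $g+w_0$ over $B$, and put $u=g+w_0-c$. By (3.4) and Poincaré's inequality, $\|u\|_{H^1(B)}\le C_Rq$. The function $y=w_0-c\omega\in\dot H^1$ satisfies
$$g-cf=u-y,\qquad hy=Vu .$$
Testing the equation with $y$ gives $\|\nabla y\|\lesssim\|V^{1/2}u\|$. Thus $\|g-cf\|_{H^1(B)}\le C_Rq$, and (3.5) follows.

Finally, $G=g/f$ satisfies
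$$f(p^2-k^2)G=(h/2-k^2)g+2\nabla f\cdot\nabla G,\qquad f(k\times p)G=(k\times p)g-G\,(k\times p)f .$$
We have $|\nabla f|\lesssim\langle x\rangle^{-2}$. Using (3.5) inside $B$ and (3.4) outside, we obtain
$$Q_0(G)^{1/2}\le C_Rq+CR^{-1}Q_0(G)^{1/2}.$$
Choosing $R$ large proves (a). ∎

**Lemma 6.** Let $\Xi$ be symmetric, with $\|(H+1)^2\Xi\|\le1$. Then
$$\|\nabla_1^{n_1}\cdots\nabla_j^{n_j}\Xi\|\lesssim N^{-j/2}\qquad\Big(n_i\ge1,\ \sum n_i\le4\Big),\tag{3.6}$$
$$\|\mathbf 1_{12}\nabla_I\Xi\|\lesssim L^2N^{-1-|I|/2}\qquad(I\subset\{3,4\}),\tag{3.7}$$
and $\|\mathcal N\Xi\|\lesssim L^4$.

*Proof.* Let $\nabla$ be the full gradient on $\mathbb R^{3N}$. By Lemma 5(b),
$$\|(H+1)\nabla\Xi\|\le\|\nabla(H+1)\Xi\|+\||\nabla W|\Xi\|\lesssim1 .$$
For a fixed large $L$ we have $|\nabla^2W|^2\lesssim\mathcal N+\sum_{i,j,l\text{ distinct}}\mathbf 1_{ij}\mathbf 1_{il}$. Hardy's inequality in $x_l$ and Lemma 5(c), applied to $\Xi$ and to $\nabla\Xi$, give $\||\nabla^2W|\Xi\|\lesssim1$. By Lemma 5(b) again,
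$$\|(H+1)\nabla^2\Xi\|\le\|K(H+1)\Xi\|+2\||\nabla W|\nabla\Xi\|+\||\nabla^2W|\Xi\|\lesssim1 .$$
Consequently $\|K^2\Xi\|=\|K\nabla^2\Xi\|\lesssim1$, and $\|\mathcal N^{1/2}\nabla^j\Xi\|\lesssim L^2$ for $j\le2$. Symmetry now gives (3.6) and (3.7).

Next,
$$\|\mathcal N\Xi\|^2\lesssim N^2\|\mathbf 1_{12}\Xi\|^2+N^3\|\mathbf 1_{12}\mathbf 1_{13}\Xi\|^2+N^4\|\mathbf 1_{12}\mathbf 1_{34}\Xi\|^2 .$$
The first two terms are $O(L^6)$ by Hardy's inequality and (3.7). For the last, apply (3.3) in both pairs:
$$\|\mathbf 1_{12}\mathbf 1_{34}\Xi\|\lesssim L^4\big(\|V_{12}^{1/2}V_{34}^{1/2}\Xi\|+\|V_{12}^{1/2}\nabla_3\nabla_4\Xi\|+\|\nabla_1\nabla_2\nabla_3\nabla_4\Xi\|\big)\lesssim L^4N^{-2}.$$
Here we used $\|W\Xi\|\lesssim1$, (3.7) and (3.6). ∎

## 4. The product state

For an even function $u$, put
$$J[u]=\sum_{i<j}u_{ij},\qquad\|u\|_\sharp=\|u\|_\infty+\|u\|_{H^1}+N^{-1/2}\|u\|_{W^{1,1}} .$$

**Lemma 7.** We have $\|K\psi_0\|\lesssim N^{-1}$ and $\langle\psi_0,W^j\psi_0\rangle\lesssim N^{-1}$ for $1\le j\le4$. Hence
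$$\langle\psi_s,H\psi_s\rangle+\|H\psi_s\|^2\lesssim N^{-1}.\tag{4.1}$$
For even Schwartz functions $u$,
$$\|J[u]\psi_0\|\lesssim N^{-1/2}\|u\|_2+N^{-1}\|u\|_1,\tag{4.2}$$
$$HJ[u]\psi_0=J[hu]\psi_0+\mathcal R[u],\qquad\|\mathcal R[u]\|\lesssim N^{-1}\|u\|_\sharp.\tag{4.3}$$
The bound (4.2) extends to $u\in L^1\cap L^2$.

*Proof.* The bound on $K\psi_0$ is the triangle inequality. Under $|\psi_0|^2$ the positions are independent, with densities $O(N^{-3})$. The estimates below also hold if one factor $\phi$ is replaced by $N|\nabla\phi|$ or $N^2|\Delta\phi|$.

A product of pair functions defines a graph, say with $n$ vertices and $c$ components. Integrate along a spanning forest and sum over the labels. The result is $O(N^{3c-2n})$, times the $L^1$ norms of the weights on the forest edges and the sup norms of the other weights. Since $n\ge2c$, this proves the bound on $W^j$. It also proves (4.2).

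Direct computation gives
$$\mathcal R[u]=J[u]K\psi_0-2\sum_i\nabla_iJ[u]\cdot\nabla_i\psi_0+\sum_{e\ne e'}V_eu_{e'}\psi_0 .$$
Let $\|u\|_\sharp=1$. The first term has norm $O(N^{-3/2})$. Each summand of the second has norm
$$\lesssim N^{-1}\big(N^{-1}\|\nabla u\|_2+N^{-2}\|\nabla u\|_1\big)\lesssim N^{-2}.$$
In the squared norm of the third, every graph has at least two distinct edges. Two disjoint double edges contribute $O(N^{-2})$. Every other graph has $3c-2n\le-3$ and contributes $\lesssim N^{-3}(1+\|u\|_1^2)\lesssim N^{-2}$. ∎

**Lemma 8.** For $0<E\le1\le\Lambda$,
$$\|\mathbf 1(H\le E)H\psi_0\|\lesssim N^{-1/2}E^{3/4}+N^{-1},\qquad\|\mathbf 1(H\ge\Lambda)H\psi_0\|\lesssim N^{-1/2}\Lambda^{-1/2}+N^{-1}.$$

*Proof.* We may replace $H\psi_0$ by $W\psi_0$. The second bound follows from
$$\langle W\psi_0,HW\psi_0\rangle=\operatorname{Re}\langle W^2\psi_0,H\psi_0\rangle+\||\nabla W|\psi_0\|^2\lesssim N^{-1}.$$

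For the first bound, let $\Xi=\mathbf 1(H\le E)\Xi$ be symmetric and normalized, and put $G=\Xi/f_{12}$. Lemma 5(a) and (3.3) give $\|\nabla_1\nabla_2G\|\lesssim E/N$ and $\|G(0)\|\lesssim E^{1/2}/N$. Also $\|\psi_0(x)\|\lesssim N^{-3/2}$ and $\|\nabla_1\nabla_2\psi_0\|\lesssim N^{-2}$. By (3.1), the function $m(x)=\langle G(x),\psi_0(x)\rangle$ satisfies
$$|m(x)-m(0)|\lesssim|x|^{1/2}\big(N^{-5/2}E+N^{-3}E^{1/2}\big).$$
Let $U$ be the multiple of $\mathbf 1(|x|\le E^{-1/2})$ for which $\int Uf=\int Vf$. Then
$$|\langle\Xi,J[V-U]\psi_0\rangle|=\binom N2\Big|\int(V-U)f\,(m-m(0))\Big|\lesssim N^{-1/2}E^{3/4}+N^{-1}.$$
By (4.2), $\|J[U]\psi_0\|$ obeys the same bound. ∎

## 5. Escape of the fast pair

Let $\Phi_s(x_3,\dots,x_N)$ be the exact evolution of $\phi^{\otimes(N-2)}$ under the interacting Hamiltonian of particles $3,\dots,N$. Put
$$F_s=e^{is\Delta/2}(\phi^2),\qquad A_s=F_s(\eta)\Phi_s .$$
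Since $\varphi^2\in H^4$, we have for $j\le2$ and all $s$
$$\|\nabla^jF_s\|_2\lesssim N^{-3/2-j},\qquad\|\nabla^jF_s\|_\infty\lesssim N^{-3-j}.\tag{5.1}$$
Lemma 5 and (4.1), for $N-2$ particles, give for all $s$
$$\|\nabla_3\Phi_s\|\lesssim N^{-1},\qquad\|\nabla_3\nabla_4\Phi_s\|\lesssim N^{-3/2},\qquad\|\mathbf 1_{34}\Phi_s\|\lesssim L^2N^{-3/2}.\tag{5.2}$$

Let $P$ be the orthogonal projection onto symmetric functions. For a parameter $0<\delta\le\frac12$, the notation $O_\delta(X)$ means a quantity bounded by $C\delta^{-n}X$, with an absolute exponent $n$. A $\delta$-dependent Schwartz function is *tame* if each of its Schwartz seminorms is $O_\delta(1)$. A product such as $r_sA_s$ means $r_s(x_1-x_2)A_s$.

**Proposition 9.** There are an absolute constant $n_0$ and a tame radial function $r$, with $\hat r=0$ on $|p|\le\delta$, such that the following holds. With $r_s=e^{2is\Delta}r$, for all $N\ge\delta^{-n_0}$ and all $s\ge\delta^{-n_0}$,
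$$\|H\psi_s-S_s\|\lesssim\delta^{1/10}N^{-1/2},\qquad S_s:=\binom N2P(r_sA_s).$$

*Proof.* We first work with the seminorm
$$[Z]=N^{5/2}\|(H+1)^{-2}PZ\|=N^{5/2}\sup_\Xi|\langle\Xi,Z\rangle|,$$
where $\Xi$ ranges over the test functions of Lemma 6. It is invariant under $e^{-isH}$. By Duhamel's formula, an approximate solution $Z_s$ therefore accumulates an error of at most $\int[(i\partial_s-H)Z_s]\,ds$.

**Step 1: the outgoing profile.** Let $s_1=\delta^{-2}$ and $r'=e^{-2is_1\Delta}v_{s_1}$. By (2.1) and Duhamel's formula,
$$\|v_s-e^{2is\Delta}r'\|_2\lesssim\delta\quad(s\ge s_1),\qquad\|\hat r'\|_\infty\lesssim\|V\|_1+\int_0^\infty\|Vv_\sigma\|_1d\sigma\lesssim1 .$$
Define $\hat r=(1-\chi(|p|/\delta))\hat r'$. By (2.2), both $r$ and $\Delta^{-1}r$ are tame. Moreover $\|r\|_2\le\|V\|_2$, and $\|v_s-r_s\|_2\lesssim\delta$ for $s\ge s_1$. Choose $M\ge s_1$, a fixed power of $1/\delta$, such that
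$$\big(\|r\|_1+\|\nabla\Delta^{-1}r\|_1\big)M^{-1/2}\lesssim\delta.\tag{5.3}$$
We will integrate by parts using
$$r_s(x_1-x_2)=-\nabla_1\cdot\nabla_2\big[(\Delta^{-1}r_s)(x_1-x_2)\big].\tag{5.4}$$

**Step 2: times $0\le s\le M$.** Put $\rho_s=e^{-i(s-M)h}r_M$. These functions are tame, uniformly for $0\le s\le M$, and $\|\rho_0-V\|_2\lesssim\delta$.

The slice $\psi_0(x)$ is even in $x$, so Taylor's formula gives $\|\psi_0(x)-A_0\|\lesssim|x|^2N^{-7/2}$. Also
$$H\psi_0=K\psi_0+J[V-\rho_0]\psi_0+\binom N2P(\rho_0\psi_0).$$
Lemma 7 therefore gives
$$\Big[\binom N2^{-1}H\psi_0-\rho_0A_0\Big]\le C\delta+O_\delta(N^{-1/2}).$$

Next, $P(i\partial_s-H)(\rho_sA_s)=-2(N-2)P(V_{13}\rho_sA_s)$. By (3.7) and (5.1), $|\langle\Xi,V_{13}\rho_sA_s\rangle|\lesssim N^{-1}N^{-3}$. So the error accumulated on $[0,M]$ is $O_\delta(N^{-1/2})$.

**Step 3: the three-body corrector.** We regard translation-invariant functions of $(x_1,x_2,x_3)$ as functions on $\mathbb R^6$ of
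$$y=x_1-x_3,\qquad z=\tfrac12(x_1+x_3)-x_2 .$$
If $q,k$ are dual to $y,z$, the particle momenta are $p_1=k/2+q$, $p_2=-k$ and $p_3=k/2-q$. For $0<\gamma<1$ define
$$\xi_k=-(h-k^2/2-i\gamma)^{-1}\big(Ve^{ik\cdot y/2}\big),\qquad b_s(y,z)=(2\pi)^{-3/2}\int\hat r(k)e^{ik\cdot z-2isk^2}\xi_k(y)\,dk .$$
Here $\Delta_1+\Delta_2+\Delta_3=2\Delta_y+\frac32\Delta_z$ and $x_1-x_2=z+y/2$. Hence
$$(i\partial_s+\Delta_1+\Delta_2+\Delta_3-V_{13})b_s=V_{13}r_s-i\gamma b_s.\tag{5.5}$$

By (2.1), $\|V^{1/2}e^{-i\sigma h}V^{1/2}\|$ is integrable in $\sigma$. So $\|V^{1/2}\xi_k\|_2\lesssim1$, uniformly in $k$ and $\gamma$. Pairing the equation for $\xi_k$ with $\xi_k$ and taking imaginary parts gives $\|\xi_k\|_2^2\lesssim\gamma^{-1}$. Taking its Fourier transform gives $\|\hat\xi_k\|_\infty\lesssim\gamma^{-1}$. Splitting the integral at $|q-q_0|=\gamma^{1/3}$, we find
$$\sup_{q_0}\int\frac{|\hat\xi_k(q)|^2}{|q-q_0|^2}\,dq\lesssim\gamma^{-5/3}.$$

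For $I\subset\{1,2,3\}$ let $|g|_I=\|\hat g\prod_{j\in I}|p_j|^{-1}\|_{L^2(\mathbb R^6)}$. On the support of $\hat b_s$ we have
$$|p_2|\ge\delta,\qquad|p_1|^{-2}|p_3|^{-2}\le2\delta^{-2}\big(|p_1|^{-2}+|p_3|^{-2}\big).\tag{5.6}$$
Therefore $\gamma|b_s|_{\{1,2,3\}}\lesssim\delta^{-2}\gamma^{1/6}$. We choose $\gamma=(\delta^3/M)^6$, so that
$$M\gamma\,|b_s|_{\{1,2,3\}}\lesssim\delta.\tag{5.7}$$

By (2.2) and the formula
$$b_0=-i\int_0^\infty e^{-\gamma\sigma}e^{-i\sigma(h_y+\Delta_z/2)}\big(V(y)r(z+y/2)\big)\,d\sigma,$$
the function $b_0$ is tame. Also $b_s=e^{2is\Delta_z}b_0$. From (5.6) and the free dispersive estimate in $z$, we get for all $I$ and $i$
$$|b_s|_I+|\nabla_ib_s|_I=O_\delta(1),\qquad\|V_{12}b_s\|_2+\|V_{23}b_s\|_2=O_\delta(s^{-3/2}).\tag{5.8}$$

**Step 4: times $M\le s\le MN$.** Put $Z_s=r_sA_s+2(N-2)b_sA_s$. Equation (5.5) cancels the interaction of $r_s$ with the other particles. Suppressing $s$, we obtain
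$$\begin{aligned}P(i\partial_s-H)Z=-P(V_{12}rA)+2(N-2)P\Big(&-i\gamma bA+2\sum_{i=1}^3\nabla_ib\cdot\nabla_iA\\&-(V_{12}+V_{23})bA-(N-3)(V_{14}+V_{24})bA\Big).\end{aligned}\tag{5.9}$$

Let $g\in L^2(\mathbb R^6)$, $I\subset\{1,2,3\}$ and $j\in\{1,2\}$. Integrate first over $x_1,x_2$ and use (5.1), (5.2) and Hardy's inequality in $x_4$. This gives
$$\|g\nabla_IA\|\lesssim N^{-3-|I|}\|g\|_2,\qquad\|V_{j4}\,g\nabla_IA\|\lesssim\|g\nabla_4\nabla_IA\|\lesssim N^{-4-|I|/2}\|g\|_2.\tag{5.10}$$

If $|g|_I<\infty$, then $g$ is an iterated divergence, in the variables $x_j$ with $j\in I$, of a tensor with $L^2(\mathbb R^6)$ norm $|g|_I$. After integration by parts, each of these derivatives falls on $\Xi$ or on $A$. In either case it gains at least a factor $N^{-1/2}$, by (3.6), (3.7) and (5.10). With (5.8) this gives the following bounds.

| Term $Y$ | Integrate by parts in | Bound on $\lvert\langle\Xi,Y\rangle\rvert$ |
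|---|---|---|
| $V_{12}rA$ | none | $CN^{-1}N^{-3/2}s^{-3/2}\lVert r\rVert_1$ |
| $bA$ | $x_1,x_2,x_3$ | $CN^{-3}N^{-3/2}\lvert b\rvert_{\{1,2,3\}}$ |
| $\nabla_ib\cdot\nabla_iA$ | $x_j$, $j\in\{1,2,3\}\setminus\{i\}$ | $O_\delta(N^{-4}N^{-1})$ |
| $V_{12}bA$, $V_{23}bA$ | none | $O_\delta(N^{-1}N^{-3}s^{-3/2})$ |
| $V_{14}bA$ | $x_2,x_3$ | $O_\delta(N^{-1}N^{-4}N^{-1})$ |
| $V_{24}bA$ | $x_1,x_3$ | $O_\delta(N^{-1}N^{-4}N^{-1})$ |

In each row containing a potential, the first factor $N^{-1}$ comes from (3.7). In no row does a derivative fall on the potential. Inserting these bounds in (5.9),
$$[(i\partial_s-H)Z_s]\le Cs^{-3/2}\|r\|_1+CN^{-1}\gamma|b_s|_{\{1,2,3\}}+O_\delta\big(N^{-3/2}+N^{-1/2}s^{-3/2}\big).$$
By (5.3) and (5.7), the integral over $[M,MN]$ is at most $C\delta+O_\delta(N^{-1/2})$. The second row of the table also shows that inserting or removing the corrector costs only $[Z_s-r_sA_s]=O_\delta(N^{-1})$.

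**Step 5: times $s\ge MN$.** Here we use $r_sA_s$ itself. Its symmetrized residual is
$$-P\big(V_{12}+2(N-2)V_{13}\big)r_sA_s .$$
Integrate by parts in $x_2$, using (5.4). By (3.7) and the $L^2$ bounds in (5.1),
$$|\langle\Xi,V_{13}r_sA_s\rangle|\lesssim N^{-3}\|\nabla\Delta^{-1}r_s\|_\infty .$$
The free dispersive estimate then gives
$$[(i\partial_s-H)(r_sA_s)]\lesssim s^{-3/2}\big(\|r\|_1+N^{1/2}\|\nabla\Delta^{-1}r\|_1\big).$$
By (5.3), the integral over $[MN,\infty)$ is $O(\delta)$.

Combining Steps 2, 4 and 5, and taking $n_0$ large, we obtain
$$\|(H+1)^{-2}(H\psi_s-S_s)\|\lesssim\delta N^{-1/2}\qquad(N,s\ge\delta^{-n_0}).\tag{5.11}$$

**Step 6: passage to the $L^2$ norm.** Let $u(x_1,x_2)=r_s(x)F_s(\eta)$. Sorting two pairs by the size of their intersection gives
$$\|S_s\|^2=\binom N2\Big(\|u\|^2+2(N-2)X_1+\binom{N-2}2X_2\Big),$$
where
$$X_1=\Big\|\int\overline{u(x_1,x_3)}\,\Phi_s\,dx_3\Big\|^2,\qquad X_2=\Big\|\int\overline{u(x_3,x_4)}\,\Phi_s\,dx_3dx_4\Big\|^2 .$$
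Integrate by parts with (5.4), once in $X_1$ and twice in $X_2$. By (5.1) and (5.2), $X_1=O_\delta(N^{-5})$ and $X_2=O_\delta(N^{-6})$. Hence
$$\|S_s\|^2\le\binom N2\|F_0\|_2^2\|V\|_2^2+O_\delta(N^{-2}).$$

On the other hand, $\|H\psi_s\|\ge\|W\psi_0\|-CN^{-1}$. Since $V\ge0$,
$$\|W\psi_0\|^2\ge\binom N2\|V_{12}\psi_0\|^2=\binom N2\|F_0\|_2^2\|V\|_2^2+O(N^{-3}).$$
After increasing $n_0$, we conclude that $\|S_s\|^2-\|H\psi_s\|^2\le C\delta/N$. Now
$$\|H\psi_s-S_s\|^2=\|S_s\|^2-\|H\psi_s\|^2+2\operatorname{Re}\langle H\psi_s,H\psi_s-S_s\rangle .$$
Split the inner product at energy $\Lambda$. By (5.11) and Lemma 8, it is $\lesssim N^{-1}(\Lambda^2\delta+\Lambda^{-1/2}+N^{-1/2})$. The choice $\Lambda=\delta^{-2/5}$ finishes the proof. ∎

## 6. Local decay of the high-energy part

Put $\psi_s^{\rm lo}=\mathbf 1(H\le N^{-2/3})\psi_s$ and $\psi_s^{\rm hi}=\psi_s-\psi_s^{\rm lo}$. Define
$$D(Z)=\|\mathbf 1_{12}\nabla_1\nabla_2(Z/f_{12})\|^2+\|\mathbf 1_{12}\nabla_1(Z/f_{12})\|^2 .$$
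For symmetric $Z$, Lemma 5(a) and Hardy's inequality in $x_2$ give
$$D(Z)\lesssim L^2N^{-2}\|HZ\|^2.\tag{6.1}$$

**Proposition 10.** There is an absolute constant $\kappa>0$ such that, for all $s\ge N^{1/4}$ and $1\le L\le N^\kappa$,
$$\|\mathbf 1_{12}\psi_s^{\rm hi}\|^2+D(\psi_s)\lesssim N^{-3-\kappa}.$$

*Proof.* Let $1\le\Lambda\le N^{1/2}$. Set $\zeta(E)=\chi(E/\Lambda)(1-\chi(2\Lambda E))$ for $E\ge0$, and $\Xi=\zeta(H)\psi_s$. By (4.1), $\|(H+1)^2\Xi\|\lesssim\Lambda^{3/2}N^{-1/2}$.

Extend $\zeta$ by zero and write $\zeta(E)/E=\int m(\sigma)e^{-i\sigma E}d\sigma$. Then $\int\langle\sigma\rangle|m|\lesssim\|\zeta/E\|_{H^2}\lesssim\Lambda^{5/2}$, and
$$\langle\Xi,\mathcal N\Xi\rangle=\int m(\sigma)\langle\mathcal N\Xi,H\psi_{s+\sigma}\rangle\,d\sigma.\tag{6.2}$$

We claim that, for $s'\ge1$,
$$[\mathcal Nr_{s'}A_{s'}]=O_\delta\big(L^4(s'^{-3/2}+N^{-1/2})\big).\tag{6.3}$$
To see this, pair with a test function from Lemma 6 and consider the three kinds of terms in $\mathcal N$.

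- The term $\mathbf 1_{12}$ gives $O_\delta(L^4N^{-5/2}s'^{-3/2})$, by dispersion of $r_{s'}$.
- Each of the $O(N)$ terms of type $\mathbf 1_{13}$ gives $O(L^4N^{-4})$, by (3.7) and (5.1).
- For each of the $O(N^2)$ terms of type $\mathbf 1_{34}$, integrate by parts in $x_1,x_2$ using (5.4). By (3.7), (5.1) and (5.2), the result is $O_\delta(L^4N^{-2}N^{-3/2}N^{-3/2})$.

Summing these proves (6.3).

In (6.2), use Cauchy–Schwarz and Lemma 6 for $|\sigma|>s/2$. For $|\sigma|\le s/2$, use Proposition 9 and (6.3). If $2\delta^{-n_0}\le N^{1/4}$, we get
$$\langle\Xi,\mathcal N\Xi\rangle\lesssim L^4\Lambda^4N^{-1}\big(N^{-1/4}+\delta^{1/10}+O_\delta(N^{-3/8})\big).$$
Take $\delta=N^{-\nu}$ with a sufficiently small absolute $\nu>0$. Then, for an absolute $c\in(0,1)$ and every $L\ge1$,
$$\|\mathbf 1_{12}\Xi\|^2\lesssim L^4\Lambda^4N^{-3-c}.\tag{6.4}$$

To control derivatives, let $Y=\chi(|x_1-x_2|/2L)\,\Xi$ and $B=(1-\Delta_1)(1-\Delta_2)$. Then $\|BY\|\lesssim L^2\Lambda^{3/2}N^{-3/2}$. Indeed, (3.6) handles the terms in which $\Xi$ is differentiated in both variables. If it is differentiated in only one, first apply Hardy's inequality in the other. If it is not differentiated, use (3.7). Together with (6.4) for $2L$, this gives
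$$D(\Xi)\lesssim\langle Y,BY\rangle\lesssim L^4\Lambda^4N^{-3-c/2}.\tag{6.5}$$

Finally, Lemma 8 gives $\|H(\psi_s-\Xi)\|^2\lesssim N^{-1}\Lambda^{-1}$. The vector $Z=\psi_s^{\rm hi}-\Xi$ has spectral support in $[N^{-2/3},1/\Lambda]\cup[\Lambda,\infty)$. By Lemma 8, a dyadic shell at energy $E$ in the first interval contributes $\lesssim N^{-1}E^{1/2}$ to $\langle Z,HZ\rangle$. Thus $\langle Z,HZ\rangle+\|HZ\|^2\lesssim N^{-1}\Lambda^{-1/2}$. Lemma 5(c) and (6.1) now yield
$$\|\mathbf 1_{12}(\psi_s^{\rm hi}-\Xi)\|^2+D(\psi_s-\Xi)\lesssim L^4N^{-3}\Lambda^{-1/2}.$$
Combine this with (6.4) and (6.5), and take $\Lambda=N^{c/16}$ and $\kappa=c/160$. ∎

## 7. The initial layer

**Proposition 11.** For $1\le s\le N^{1/3}$ and $L\ge1$,
$$\|\mathbf 1_{12}(\psi_s/f_{12}-\psi_0)\|^2\lesssim\frac{L^3}{N^3}\Big(\frac1s+\frac{s^3+Ls^2}N\Big),\qquad D(\psi_s)\lesssim\frac1{N^3}\Big(\frac{L^5}{s^3}+\frac{L^3s^2}N\Big).$$

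*Proof.* Let $u_s=-i\int_0^sv_\sigma\,d\sigma$, so that $i\partial_su_s=v_s=V+hu_s$. By (2.1), $u_s$ converges uniformly, at rate $s^{-1/2}$, to a function $u_\infty$ that vanishes at infinity. Since $h(u_\infty+\omega)=0$, the maximum principle gives $u_\infty=-\omega$.

The radial function $g_s=(1+u_s)/f$ solves $-2\nabla\cdot(f^2\nabla g_s)=fv_s$. Integrating this radial equation and using (2.1), we obtain
$$|g_s-1|\lesssim s^{-1/2},\qquad|\nabla g_s|+|\nabla^2g_s|\lesssim\langle x\rangle s^{-3/2}.\tag{7.1}$$

Set $\psi_s^{\rm app}=(1+J[u_s])\psi_0$ and $E_s=\psi_s-\psi_s^{\rm app}$. By (4.3),
$$(i\partial_s-H)E_s=R_s:=K\psi_0+\mathcal R[u_s],\qquad E_0=0 .$$
From (2.2) and $\|g\|_1\lesssim\|g\|_2^{1/4}\||x|^2g\|_2^{3/4}$ we get $\|v_\sigma\|_{W^{1,1}}\lesssim\langle\sigma\rangle^{3/2}$. Hence $\|v_\sigma\|_\sharp\lesssim1$ and $\|\partial_\sigma R_\sigma\|\lesssim N^{-1}$ for $0\le\sigma\le N^{1/3}$. Duhamel's formula and an integration by parts in time give
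$$\|E_s\|\lesssim\frac{s^2}N,\qquad\|HE_s\|\le2\|R_0\|+2\int_0^s\|\partial_\sigma R_\sigma\|\,d\sigma\lesssim\frac sN .$$
By Lemma 5(c) and (6.1), the contribution of $E_s$ is within the claimed bounds.

For the main term write
$$\psi_s^{\rm app}/f_{12}=\big(g_s(x)+J'/f_{12}\big)\psi_0,$$
where $J'$ is $J[u_s]$ without the pair $\{1,2\}$. We have $\nabla_1\nabla_2J'=0$. Conditionally on $x_1,x_2$, the mean squares of $J'$, $\nabla_1J'$ and $\nabla_2J'$ are bounded, as in (4.2), by
$$CN^{-1}\|u_s\|_{H^1}^2+CN^{-2}\|u_s\|_{W^{1,1}}^2\lesssim s^2/N .$$
Also $\|\mathbf 1_{12}\nabla_I\psi_0\|^2\lesssim L^3N^{-3-2|I|}$ for $I\subset\{1,2\}$. These bounds and (7.1) finish the proof. ∎

## 8. Proofs of the theorems

### Theorem 2 and Theorem 3(a)

The integral in Theorem 2 is at most $N^4D(\psi_s)$. Use (6.1) and (4.1) for $s\le1$, Proposition 11 for $1\le s\le N^{1/4}$, and Proposition 10 for $s\ge N^{1/4}$.

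Theorem 3(a) follows from Proposition 11 and $\mathcal F_N(0)\asymp LN^{-3}$. ∎

### The low-energy part

Put $G_s=\psi_s^{\rm lo}/f_{12}$. Lemma 8 gives $\|H\psi_s^{\rm lo}\|\lesssim N^{-1}$, and (4.1) gives $\|\psi_s^{\rm hi}\|\lesssim N^{-1/6}$. By Hardy's inequality, $\|\omega_{12}\psi_s^{\rm lo}\|\lesssim N^{-1}$. With Lemma 5(a), we get for all $s$
$$\|\nabla_1\nabla_2G_s\|\lesssim N^{-2},\qquad\|G_s-\psi_s\|\lesssim N^{-1/6}.\tag{8.1}$$
By (3.2), every $Z$ with $\|\nabla_1\nabla_2Z\|\lesssim N^{-2}$ therefore satisfies
$$\sup_xN^3\|G_s(x)-Z(x)\|^2\lesssim\big(\|\psi_s-Z\|+N^{-1/6}\big)^{1/2}.\tag{8.2}$$

### Theorem 3(b)

For $s\le N^{1/4}$ use part (a). For $s\ge N^{1/4}$ write
$$\psi_s/f_{12}-\psi_0=\psi_s^{\rm hi}/f_{12}+(G_0-\psi_0)+Y/f_{12},\qquad Y=\psi_s^{\rm lo}-\psi_0^{\rm lo}.$$
Proposition 10 bounds the first term, and (8.2) bounds the second. For the third, $|e^{-isE}-1|^2\le2sE$ gives $\langle Y,HY\rangle\lesssim sN^{-2}$, while $\|HY\|^2\lesssim N^{-2}$. Since $s\ge L$, Lemma 5(c) gives $\|\mathbf 1_{12}Y\|^2\lesssim L^3sN^{-4}$. Altogether,
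$$\mathcal F_N(t)/\mathcal F_N(0)\lesssim N^{-\kappa}+L^2N^{-1/12}+L^2s/N .$$
This proves (b) for small $\beta$. ∎

### Theorem 1(a)

The product state does not have the energy required for (2.3), so we compare it with a state that does. Let
$$w=\omega\,\chi(|x|/N^{1/4}),\qquad\Theta=(1-J[w])\psi_0 .$$
Then $\|w\|_\sharp\lesssim N^{1/8}$ and $\|w\|_1\lesssim N^{1/2}$. The function $V-hw$ is $O(N^{-3/4})$ and is supported in $N^{1/4}\le|x|\le2N^{1/4}$. By Lemma 7,
$$\|\Theta-\psi_0\|\lesssim N^{-3/8},\qquad\|H\Theta\|=\|K\psi_0+J[V-hw]\psi_0-\mathcal R[w]\|\lesssim N^{-7/8}.$$
The cross terms $\sum_{e\ne e'}V_ew_{e'}$ have expectation $O(N^{-2}\|w\|_1)$ in $\psi_0$. Hence
$$\begin{aligned}\langle\Theta,H\Theta\rangle&=\langle H\psi_0,\Theta\rangle+O(N^{-5/4})\\&=\langle\psi_0,(K+J[Vf])\psi_0\rangle+O(N^{-5/4})=N^{-1}\mathcal E+O(N^{-5/4}).\end{aligned}\tag{8.3}$$

So (2.3) applies to $\Theta/\|\Theta\|$, after rescaling, with $d_N\lesssim N^{-1/4}$. We keep the notation $\Pi_t$ for the rescaled projection. By unitarity,
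$$\|\psi_s-\Pi_t\psi_s\|\le C_TN^{-1/8}\qquad(0\le t\le T).\tag{8.4}$$
Conservation of $\mathcal E$ gives $\|\nabla_1\nabla_2\Pi_t\psi_s\|\lesssim N^{-2}$.

For $s\ge N^{1/4}$, Proposition 10 and (8.2) with $Z=\Pi_t\psi_s$ give
$$N^3\mathcal G_N(t)\le C_T\big(N^{-\kappa}+L^3N^{-1/16}\big).$$
For $L^2\le s\le N^{1/4}$, we have $\|\psi_s-\psi_0\|^2\lesssim s/N$ by (4.1). Then (3.2) and (8.4) give
$$N^3\|\mathbf 1_{12}(\Pi_t\psi_s-\psi_0)\|^2\lesssim L^3N^{-1/16}.$$
In this range the claim follows from Theorem 3(a). ∎

### Theorem 1(b)

Part (a) covers $t_N\le t\le T$. For large times we use the virial identity.

Put $c_N(t)=N^3\|G_s(0)\|^2$, which is bounded by (8.1) and (3.2). Let $U$ be a fixed bounded function with compact support. Proposition 10, (8.1) and (3.1) give
$$N^3\langle\psi_s,U_{12}\psi_s\rangle=c_N(t)\int Uf^2+o(1),\tag{8.5}$$
uniformly for $s\ge N^{1/4}$. By Lemma 5(c), the left side is $O(1)$ for all $s$.

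In macroscopic units let $I(t)=\|x_1\Psi_{N,t}\|^2$ and $e_N=N^{-1}\langle\Psi_{N,0},H_N\Psi_{N,0}\rangle$. Then $\|\nabla\varphi\|_2^2\le e_N\le C$. The virial identity reads
$$I''(t)=8e_N-2(N-1)N^2\langle\psi_s,U_{12}\psi_s\rangle,\qquad U=2V+x\cdot\nabla V .$$
Multiplying $hf=0$ by $x\cdot\nabla f$ and integrating gives
$$\int Uf^2=-\int\big(2|\nabla f|^2+Vf^2\big)<0 .$$
So (8.5) implies $I'(t)\ge(8e_N-o(1))t-C$, uniformly in $t\ge0$.

On the other hand, $|I'|\le4I^{1/2}\|\nabla_1\Psi_{N,t}\|\le4I^{1/2}e_N^{1/2}$, and thus $I^{1/2}\le C+2te_N^{1/2}$. For $t\ge1$ it follows that
$$\|\nabla_1\Psi_{N,t}\|\ge\frac{I'(t)}{4I(t)^{1/2}}\ge e_N^{1/2}-\frac Ct-o(1).$$
Thus the potential energy per particle, $e_N-\|\nabla_1\Psi_{N,t}\|^2$, is at most $C/t+o(1)$. By (8.5) with $U=V$,
$$c_N(t)\le C/t+o(1)\qquad\text{uniformly for }t\ge1.\tag{8.6}$$

For fixed $t$, (8.2) and (8.4) give $c_N(t)\to\|\varphi_t\|_4^4$. Hence $\|\varphi_t\|_4^4\le C/t$ for $t\ge1$. Also $N^3\|(\Pi_t\psi_s)(x)\|^2\le\|\varphi_t\|_4^4$ for every $x$. With (8.5) and (8.6), this shows that
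$$\sup_{t\ge T}N^3\mathcal G_N(t)\le C_L/T+o(1).$$
Letting $N\to\infty$ and then $T\to\infty$ proves the first assertion.

For the pair density and $t_N\le t\le T$, apply the reverse triangle inequality in $L^2(dx_3\cdots dx_N)$ to part (a). Together with (8.4), it gives, uniformly in $t$,
$$\varrho_{N,t}\Big(\eta+\frac x{2N},\eta-\frac x{2N}\Big)^{1/2}-f(x)\Big|\varphi_t\Big(\eta+\frac x{2N}\Big)\varphi_t\Big(\eta-\frac x{2N}\Big)\Big|\to0$$
in $L^2(\{|x|\le L\}\times\mathbb R^3)$. The translations in the second term can be removed, since $\varphi_t$ is bounded in $H^1$. Squaring gives convergence in $L^1$. For $t\ge T$, both densities in the statement have integral at most $C_L/T+o(1)$. Again let $T\to\infty$. ∎

### Theorem 3(c)

We use macroscopic units, with $t=\tau/N$. Both $\Pi_t\Psi_{N,t}$ and $\Xi$ factorize across $\{1,2\}$ and $\{3,\dots,N\}$, and $\varphi_t\to\varphi$ in $H^1$. So Theorem 1(a) and (8.4) give
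$$N^3\mathcal F_N(t;\Xi)=\|\varphi\|_4^4\Big(\int\chi(|x|/L)\,dx\Big)\|\Psi_{N,t}-\Xi\|^2+o(1).$$
It remains to bound $\|\Psi_{N,t}-\Xi\|$ from below.

*The case $\Xi=\varphi^{\otimes N}$.* Let $\nu_N$ be the spectral measure of $H_N/N$ in this state. Its mean is bounded. Operator monotonicity of the inverse and the law of large numbers for the kinetic energy give
$$\limsup_N\int\frac{d\nu_N(E)}{1+E}\le\frac1{1+\|\nabla\varphi\|_2^2}<1 .$$
Hence $\nu_N([c,C])\ge c$ for suitable constants $c,C>0$ and all large $N$. For $\tau\le1/C$,
$$\|\Psi_{N,t}-\Xi\|^2=\int|e^{-i\tau E}-1|^2d\nu_N(E)\gtrsim\tau^2 .$$

*The case $\Xi=\varphi_t^{\otimes N}$.* The Gross–Pitaevskii equation gives $\langle\varphi,\varphi_t\rangle^N\to e^{-i\tau\mu}$, where $\mu=\mathcal E+4\pi a\|\varphi\|_4^4>\mathcal E$. On the other hand, replace the initial state by $\Theta$ and use (8.3) and $|\sin x|\le|x|$. This gives
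$$\big|\operatorname{Im}\langle\varphi^{\otimes N},\Psi_{N,t}\rangle\big|\le\tau\mathcal E+o(1).$$
Therefore $\liminf_N\|\Psi_{N,t}-\Xi\|\ge\sin(\tau\mu)-\tau\mathcal E$, which is positive for small $\tau>0$. ∎
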